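\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\u{\uparrow}
\def\d{\downarrow}
\def\uu{\uparrow\uparrow}
\def\ud{\uparrow\downarrow}
\def\dd{\downarrow\downarrow}
\def\ec{\epsilon_c}
\def\exc{\epsilon_{xc}}
\begin{document}
\title{Spin resolution of the electron-gas correlation energy at low
density:\\ Negative same-spin contribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At low density, the spin resolution of the electron-gas correlation
energy has rested on a pair-counting rule of Gori-Giorgi and Perdew.
For the unpolarized gas it gives a positive same-spin contribution,
$+0.01/r_s$ hartree. We show that the rule omits a term of order
$1/r_s$, the Madelung energy of the spin correlations. Without assuming
crystallization, we prove that an arbitrarily weak extra repulsion
between parallel spins violates the rule at every polarization
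$|\zeta|<1$. At $\zeta=0$ the same-spin contribution is then negative,
and is between 19\% and 58\% of the correlation energy. For the
unperturbed gas, taken to be an antiferromagnetic bcc Wigner crystal,
we bound the missing term by the spin susceptibility and evaluate it
for all $\zeta$ in spin-wave theory. At $\zeta=0$ the same-spin
contribution is about $-0.16/r_s$, and the opposite-spin fraction tends
to 0.65 instead of 1.02. Pair counting survives for ferromagnetic or
thermally disordered spins.
\end{abstract}
\maketitle

Most density functionals take their correlation energy, in part, from
the uniform electron gas. Those that treat parallel and antiparallel
spins separately need the $\uu$, $\dd$, and $\ud$ parts of the energy
$\ec(r_s,\zeta)$ per electron, where $r_s$ is the density parameter and
$\zeta$ the spin polarization. Gori-Giorgi and Perdew\cite{GP} (GP)
obtained these parts by interpolating between two limits, with the
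help of values extracted from Quantum Monte Carlo data.\cite{GSB} Their
low-density limit shares the exchange-correlation energy among the spin
channels in proportion to the number of pairs, on the ground that Fermi
statistics no longer affects the energy. It led them to a positive
same-spin correlation energy.

This limit matters in several places. (i) It fixes the large-$r_s$ end
of the GP interpolation. (ii) It differs sharply from the ansatz of
Stoll {\it et al.},\cite{stoll} on which many functionals are built.
(iii) Spin-resolved models of the pair distribution function\cite{GP2}
take it as input. The high-density limit has since been carried to
higher order,\cite{LG} and the exponentially small effect of statistics
on the total energy has been studied.\cite{grossi} To our knowledge the
low-density spin resolution has not been revised.

We first prove bounds that need no assumption on the phase of the gas.
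They apply when the spin resolution is defined by an infinitesimal
change of the same-spin repulsion, switched off after $r_s\to\infty$.
We then turn to the unperturbed gas. There we assume the
antiferromagnetic crystal indicated by simulations, and we do not prove
that it is the ground state. For this crystal we derive an inequality
that decides the sign, given a bound on the susceptibility. Finally we
compute the limit for all $\zeta$ in the spin-wave approximation.

{\it Definitions} --
We use Hartree units and place an even number $N$ of electrons in a
periodic cube of side $L$, with $N/L^3=3/(4\pi r_s^3)$. The periodic
Coulomb potential $G$ has zero mean and satisfies
$\nabla^2G=-4\pi(\delta-L^{-3})$. Uniformly, $G(x)=1/|x|+O(1/L)$, where
$|x|$ is the distance to the nearest image. The self-image energy is
$O(1/L)$ per electron and is dropped. With $\sigma_i=\pm1$ the spin
along $z$, let
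\begin{equation}
V=\sum_{i<j}G_{ij},\qquad
V^{\parallel}=\sum_{i<j}\frac{1+\sigma_i\sigma_j}{2}\,G_{ij}.
\end{equation}
Thus $V^\parallel=V^{\uu}+V^{\dd}$ and $V^{\ud}=V-V^\parallel$.

Let $w^{\sigma\sigma'}(r_s)$ be the ground-state value of
$\langle V^{\sigma\sigma'}\rangle/N$ at fixed $\zeta$. The limit
$N\to\infty$ is always taken first, and our inequalities hold for every
limit point. The coupling-constant average used by GP is
\begin{equation}
\exc^{\sigma\sigma'}(r_s)=\frac1{r_s^2}\int_0^{r_s}
r\,w^{\sigma\sigma'}(r)\,dr .
\label{adiab}
\end{equation}
The correlation part $\ec^{\sigma\sigma'}$ is what remains after
subtracting exchange,
$\epsilon_x^{\uu,\dd}=-a_x(1\pm\zeta)^{4/3}/2r_s$ with $a_x=0.458165$.
The fractions are $F_{\sigma\sigma'}=\ec^{\sigma\sigma'}/\ec$, and
$F_\parallel=F_{\uu}+F_{\dd}$.

The minimum of $V/N$ over all positions has a thermodynamic
limit\cite{LLS} $-d_1/r_s$, with
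\begin{equation}
0.8959\le d_1\le0.9 .
\label{d1}
\end{equation}
The lower value comes from the bcc lattice, which gives $0.895929$.
The upper value is the Lieb-Narnhofer bound.\cite{LN} The GP rule reads
\begin{equation}
r_s\exc^{\parallel}\to-\tfrac12(1+\zeta^2)\,d_1\qquad(r_s\to\infty).
\label{rule}
\end{equation}
At $\zeta=0$ it gives $r_s\ec^\parallel\to a_x-d_1/2\simeq+0.01$.

{\it Exact limits} --
Let $\hat T$ be the kinetic energy. By the Hellmann-Feynman theorem,
$\langle V^\parallel\rangle$ is the $t$ derivative of the ground-state
energy of
\begin{equation}
H_t=\hat T+V+tV^\parallel .
\end{equation}
For $|\zeta|<1$, only $t\ge0$ has a thermodynamic limit: two slabs of
opposite spin have $\hat T+V=O(N)$, while $V^\parallel/N$ grows like
$L^2$. For $t>0$, Eq.~(\ref{adiab}) describes switching on the whole
interaction $V+tV^\parallel$.

Our first result is that, {\it for every $t>0$ and $|\zeta|<1$,}
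\begin{eqnarray}
\limsup_{r_s\to\infty}r_s\exc^\parallel&\le&
-\frac{1+\zeta^2}{2}\,d_1-\frac{3}{32}(1-|\zeta|)^2,
\label{upper}\\
r_s\exc^\parallel&\ge&
-\frac{(1+\zeta)^{4/3}+(1-\zeta)^{4/3}}{2^{4/3}}\,d_1 .
\label{lower}
\end{eqnarray}
{\it The lower bound holds at all $r_s$, and also at $t=0$.}

Equation~(\ref{upper}) excludes Eq.~(\ref{rule}) by a margin that does
not depend on $t$. At $\zeta=0$, Eqs.~(\ref{d1}), (\ref{upper}), and
(\ref{lower}) give, as $r_s\to\infty$,
\begin{equation}
-0.257\le r_s\ec^\parallel\le-0.083 .
\label{window}
\end{equation}
This is between 19\% and 58\% of the correlation energy
$-(d_1-a_x)/r_s$ of the unperturbed gas. The proof has four steps.

(1) {\it Separation.} Let $x_1,\dots,x_N$ minimize $V$, with minimum
$V_0$. An argument due to Lieb\cite{sep} shows that
$|x_i-x_j|\ge r_s$. The point $x_i$ minimizes
$\phi(x)=\sum_{l\ne i}G(x-x_l)$, a potential whose background density
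is $n'=(N-1)/L^3$. Let $B$ be the ball of volume $1/n'$ about $x_j$;
its radius exceeds $r_s$. The function
\[
\psi(x)=\frac1{|x-x_j|}-n'\int_B\frac{dy}{|x-y|}
\]
is positive inside $B$ and zero on its surface. The difference
$\phi-\psi$ is superharmonic in $B$, so it attains its minimum on the
surface. Hence $\phi>\min_{\partial B}\phi$ inside $B$, and $x_i$
cannot lie there.

(2) {\it Localization.} Put one electron in the lowest Dirichlet
orbital of a ball of radius $\rho\le r_s/2$ about each $x_i$. Attach
any spin state $\Xi$ to the $N$ sites and antisymmetrize. The orbitals
do not overlap, so there are no exchange terms. The kinetic energy per
electron is $\pi^2/2\rho^2$.

Away from its poles, $G-2\pi|x|^2/3L^3$ is harmonic. Averaging over two
spherical orbitals therefore raises each $G_{ij}$ by the same amount,
which is at most $4\pi\rho^2/3L^3$. This raises $V/N$ and
$V^\parallel/N$ by at most $\rho^2/2r_s^3$. We choose
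$\rho^2=\pi r_s^{3/2}$, which is allowed for $r_s\ge16\pi^2$. The
ground-state energy then obeys
\begin{equation}
E_t\le V_0+tV^\parallel_\Xi+N\pi(1+t/2)\,r_s^{-3/2},
\label{trial}
\end{equation}
where $V^\parallel_\Xi$ is the mean same-spin energy of the points
$x_i$ in the state $\Xi$.

(3) {\it Dimers.} Join the two closest points, then the two closest of
those left, and so on. Once all dimers of length at most $\ell$ have
formed, the remaining points are more than $\ell$ apart. Balls of
radius $\ell/2$ about them are disjoint, so for $\ell\le L$ at most
$N(2r_s/\ell)^3$ points remain. The mean inverse length of the $N/2$
dimers is therefore at least
\begin{equation}
\int_{2r_s}^{L}\Big[1-\Big(\frac{2r_s}{\ell}\Big)^3\Big]
\frac{d\ell}{\ell^2}=\frac3{8r_s}-O(1/L).
\label{greedy}
\end{equation}

Take $\zeta\ge0$. Choose $\zeta N/2$ dimers uniformly at random, make
them $\uu$, and make the rest singlets. This mixed state $\Xi$ has
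polarization $\zeta$. Within a dimer,
\[
\langle\sigma_i\sigma_j\rangle=2\zeta-1=\zeta^2-(1-\zeta)^2 .
\]
All other pairs share one value, $\zeta^2+O(1/N)$. Both $V_0$ and the
sum of $G_{ij}$ over dimers are $O(N)$, the latter by step (1). Hence
\begin{equation}
V^\parallel_\Xi=\frac{1+\zeta^2}{2}V_0
-\frac{(1-\zeta)^2}{2}\sum_{\rm dimers}G_{ij}+O(1).
\end{equation}
By Eq.~(\ref{greedy}), the limit of $r_sV^\parallel_\Xi/N$ is at most
the right side of Eq.~(\ref{upper}).

(4) {\it Comparison.} In the ground state of $H_t$ we have
$\langle\hat T\rangle\ge0$ and $\langle V\rangle\ge V_0$.
Equation~(\ref{trial}) then gives
\begin{equation}
\frac{r_s\langle V^\parallel\rangle}{N}\le
\frac{r_sV^\parallel_\Xi}{N}+\frac{\pi(1/t+1/2)}{\sqrt{r_s}} .
\label{rate}
\end{equation}

To use this in Eq.~(\ref{adiab}), we also need a bound at small $r_s$.
The plane-wave determinant minimizes $\hat T$, and its interaction
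energies are pure exchange and so are not positive. The ground state
therefore has $\langle V+tV^\parallel\rangle\le0$, so
$r_sw^\parallel\le d_1/t$ at every density. Averaging now proves
Eq.~(\ref{upper}).

Finally, $V^{\uu}$ is never below the classical minimum for the up
electrons alone. That minimum is $-d_1[(1+\zeta)/2]^{4/3}N/r_s+o(N)$.
Adding the same bound for $V^{\dd}$ proves Eq.~(\ref{lower}).

The proof shows where the argument for pair counting breaks down. By
Eq.~(\ref{trial}) at $t=0$, {\it every} spin state has the ground-state
energy to order $1/r_s$, as GP state. The spin-resolved energies,
however, depend on the spin state at that same order. Independent spins
give Eq.~(\ref{rule}), and dimers do not. By Eq.~(\ref{rate}), any
$t\gg r_s^{-1/2}$ is enough to select spins that are anticorrelated.

The right side of Eq.~(\ref{lower}) is the low-density value of the
Stoll ansatz, which is thus a rigorous bound. It is nearly attained if
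the bcc lattice is a classical ground state. In that case we can use
the bcc lattice in step (2), with one spin on each simple cubic
sublattice, as in CsCl. The simple cubic Madelung energy is
$-0.88006/r_s$, so Eq.~(\ref{upper}) at $\zeta=0$ improves to
$-0.88006/2^{1/3}=-0.6985$. Equation~(\ref{window}) then narrows to
$-0.253\le r_s\ec^\parallel\le-0.240$.

{\it Antiferromagnetic crystal} --
We now set $t=0$. In a Wigner crystal, the low-lying states are
products of a vibrational state and a spin state, up to exponentially
small tunneling corrections.\cite{thouless} Write
$C(R)=\langle\sigma_0\sigma_R\rangle-\zeta^2$ for a spin state with
uniform magnetization. Two sites are both up with probability
$[(1+\zeta)^2+C(R)]/4$. The vibration amplitude is negligible compared
with $r_s$, so
\begin{eqnarray}
r_s\exc^{\uu,\dd}&\to&-\tfrac14(1\pm\zeta)^2d_1+\tfrac14M,\nonumber\\
r_s\exc^{\ud}&\to&-\tfrac12(1-\zeta^2)d_1-\tfrac12M,
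\label{limit}
\end{eqnarray}
where
\begin{equation}
M=\frac{r_s}{2}\sum_{R\ne0}\frac{C(R)}{|R|}
\end{equation}
is the Madelung constant of the spin correlations. The low-density
fraction is then
\begin{equation}
F^{\rm LD}_{\uu}=\frac{d_1(1+\zeta)^2-2a_x(1+\zeta)^{4/3}-M}
{4d_1-2a_x[(1+\zeta)^{4/3}+(1-\zeta)^{4/3}]},
\label{FLD}
\end{equation}
and $F^{\rm LD}_{\dd}$ follows from $\zeta\to-\zeta$. The GP formula is
the case $M=0$. From here on $d_1=0.895929$. At $\zeta=0$ the same-spin
correlation energy is negative exactly when $M<2a_x-d_1$ fails to be
offset by exchange in the sense that
\begin{equation}
r_s\ec^\parallel\to0.0102+\tfrac12M
\label{sign}
\end{equation}
is negative, that is, when $M<-0.0204$.

The value of $M$ depends on the magnetic order. Path-integral
calculations find that pair exchange dominates in the bcc
crystal.\cite{CBC} A ferromagnetic crystal was suggested in
Ref.~\onlinecite{AD}, but a later calculation finds the antiferromagnet
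lower in energy at the freezing density, $r_s\simeq100$.\cite{NQS} We
{\it assume} that nearest-neighbor pair exchange continues to dominate
as $r_s\to\infty$. The spins are then in the ground state of
\begin{equation}
H_s=J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j,\qquad J>0 .
\end{equation}
Although $J$ is exponentially small, this state does not depend on $J$.

In units of half the cube edge, $(\pi/3)^{1/3}r_s$, the bcc sites are
the integer vectors whose three coordinates have equal parity. Define
\[
\Phi(k)=\sum_{R\ne0}\frac{e^{ik\cdot R}}{|R|},\qquad
S(k)=\sum_Re^{ik\cdot R}C(R),
\]
with the first sum taken in the Ewald sense. Let
$\gamma=\cos k_1\cos k_2\cos k_3$ and $Q=(\pi,0,0)$, and write
$\overline{f}$ for the Brillouin-zone average of $f$. The CsCl Madelung
constant gives $\Phi(Q)=-1.762675/\sqrt3=-1.01768$. Put
$\Delta=\Phi-\Phi(Q)$ and $\kappa=\frac12(3/\pi)^{1/3}=0.49237$. Since
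$\overline S=1-\zeta^2$,
\begin{equation}
M=\kappa\,\overline{\Phi S}
=-0.50108\,(1-\zeta^2)+\kappa\,\overline{\Delta S}.
\label{Mk}
\end{equation}

We need the inequality $\Delta\ge0$. B\'etermin and
Kn\"upfer\cite{BK} proved its simple cubic analog by a reduction to
theta functions, which we follow. Writing $1/|R|$ as an integral of
Gaussians gives
\[
\Phi(k)=\frac2{\sqrt\pi}\int_0^\infty\!d\lambda
\Big[\prod_j\theta_3(k_j)+\prod_j\theta_2(k_j)-1\Big],
\]
with nome $e^{-4\lambda^2}$. The duplication formula\cite{WW} reads
\[
D(z)\equiv\theta_3^4(z)-\theta_2^4(z)=\theta_4^3(0)\,\theta_4(2z).
\]
The product formula for $\theta_4$ shows that $D(z)\ge D(0)>0$. Also
$b(z)\equiv|\theta_2(z)|\le b(0)$. The quantity
$e(z)\equiv\theta_3^3-b^3=(b^4+D)^{3/4}-b^3$ increases with $D$ and
decreases with $b$, so $e(z)\ge e(0)$. H\"older's inequality gives
\[
\prod_j\theta_3(k_j)=\prod_j[b^3(k_j)+e(k_j)]^{1/3}
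\ge\prod_jb(k_j)+e(0).
\]
The integrand of $\Phi$ is thus at least $e(0)-1$, its value at $Q$.
This proves $\Delta\ge0$. In particular, CsCl order has the lowest
possible $M$ on the bcc lattice.

At $\zeta=0$ the ground state of $H_s$ is a unique singlet.\cite{LM}
Let $\chi(k)$ be its static susceptibility per site for $S^z$, and let
$A$ be any constant such that, for all system sizes,
\begin{equation}
\chi(k)\le\frac{A}{8J(1+\gamma)}\qquad(k\ne Q).
\label{Adef}
\end{equation}
The value $A=1$ corresponds to the classical transverse susceptibility.
Our second result is that
\begin{equation}
-0.502\le M\le-0.501+0.261\sqrt A .
\label{Mbound}
\end{equation}
{\it The same-spin correlation energy is therefore negative if $A\le3$,
and it is at least a quarter of $\ec$ if $A\le1$.}

The lower bound follows from $\Delta\ge0$. For the upper bound we use
the moment argument of Kennedy, Lieb, and Shastry.\cite{KLS} Let $m_p$
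be the $p$th frequency moment of the spectrum of
$N^{-1/2}\sum_Re^{ik\cdot R}S^z_R$. Then $S=4m_0$ and $\chi=2m_{-1}$.
The double commutator with $H_s$ gives $m_1=2J(1-\gamma)|C_1|$, where
$C_1<0$ is the nearest-neighbor value of $C$.

The coupling of one spin to its eight neighbors is at least $-5J/2$, so
$|C_1|\le5/12$.\cite{anderson} From $m_0^2\le m_1m_{-1}$ we obtain
\begin{equation}
S(k)\le\sqrt{5A/6}\;s_0,\qquad s_0=\sqrt{\frac{1-\gamma}{1+\gamma}} .
\end{equation}
The Bragg peak at $Q$ drops out of Eq.~(\ref{Mk}) because
$\Delta(Q)=0$. It remains to show that
$I\equiv\overline{\Delta s_0}<0.58$.

With $c_n=4^{-n}\binom{2n}{n}$ we have
$s_0=(1-\gamma)\sum_nc_n\gamma^{2n}$. The average
$\overline{\gamma^{2n}}=c_n^3$ is the return probability of the
nearest-neighbor random walk, and odd powers average to zero. Likewise
$u_m=\overline{\Phi\gamma^m}$ is the mean of $1/|R|$ after $m$ steps,
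with returns counted as zero. The three coordinates are independent
$\pm1$ walks, so these are short finite sums:
\[
u_1=0.57735,\quad u_2=0.35617,\quad u_3=0.40604,
\]
\[
u_4=0.31205,\quad u_5=0.33005,
\]
and $u_0=0$. Therefore
\begin{equation}
I=\sum_{n\ge0}c_nI_n,\qquad I_n=u_{2n}-u_{2n+1}-\Phi(Q)\,c_n^3 .
\label{series}
\end{equation}
Here $I_0=0.44033$, $I_1=0.07734$, and $I_2=0.03567$. These three terms
contribute $0.4924$ to $I$.

The rest of the series is at most $c_3$ times the average of
$\Delta\gamma^6/(1+\gamma)$. Where $\gamma\ge0$ we use
$\gamma^6/(1+\gamma)\le\gamma^4/2$, together with
$\overline{\Delta\gamma^4}=0.3657$.

Where $\gamma<0$ we may write $k=Q+\pi y$ with $|y_j|\le\frac12$.
Poisson summation gives
\[
\Delta=\frac1\pi\sum_\nu\Big[\frac{1}{2|\nu+y|^2}
+\frac{1}{2|\nu-y|^2}-\frac1{\nu^2}\Big],
\]
where $\nu$ runs over integer vectors with odd coordinate sum. The
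first two terms add up to
\[
\frac1{\nu^2+y^2}
+\frac{4(\nu\cdot y)^2}{(\nu^2+y^2)\,|\nu+y|^2|\nu-y|^2}.
\]
Moreover $|\nu+y||\nu-y|\ge\sum_j|\nu_j^2-y_j^2|\ge\frac34\nu^2$. Each
bracket is therefore at most $\frac{64}{9}(\nu\cdot y)^2/|\nu|^6$.
Cubic symmetry and the lattice sum $\sum_\nu|\nu|^{-4}<10.2$ give
$\Delta\le7.7\,y^2$. Since
$1+\gamma\ge4\max_jy_j^2\ge\frac43y^2$, we find
$\Delta\le5.8\,(1+\gamma)$ in this region.

Combining the two regions,
\[
I\le0.4924+\tfrac12c_3\,(0.3657+5.8\,c_3^3)<0.58,
\]
which completes the proof of Eq.~(\ref{Mbound}).

On the simple cubic lattice, the analog of $A\le1$ follows from
reflection positivity.\cite{KLS} That proof does not carry over to the
bcc lattice, so $A$ is an input here. The margin is wide. Linear
spin-wave theory gives $A=2/3$. The extrapolated exact-diagonalization
value\cite{betts} $\chi_\perp=0.046(2)/J$, averaged over directions,
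corresponds to $A\simeq0.5$ at $k\to0$.

The sign has a simple origin. In a singlet, $\sum_{R\ne0}C(R)=-1$, so
each electron is surrounded by a spin hole of unit weight, however weak
the tunneling. If this hole lay entirely on the nearest neighbors, it
would give $M=-0.28$. For comparison, the exchange hole of the free gas
gives $r_s(\exc^\parallel-\exc^{\ud})=-0.458$. Pair counting is
recovered when the hole spreads to infinity. This happens in a
saturated ferromagnet, where $C=O(1/N)$ and $M=0$.

It also happens when the spins are thermally disordered. For
temperatures $T\gg J$, far below the phonon energies, the leading
correlation is $C_1=-J/4T$. This gives $M\simeq-0.57J/T$ at full
coupling. The positive sign found by GP then requires $T\gtrsim28J$.

{\it Interpolation between zero and full polarization} --
We now evaluate $M(\zeta)$ in linear spin-wave theory.\cite{anderson}
Unlike the bounds above, this is an approximation. After one sublattice
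is rotated by $\pi$ about $z$, the classical ground state is uniform
and tilted from $z$ by $\arccos\zeta$. Let $\xi$ and $\eta$ be the
transverse spin components in and normal to the tilt plane, with
$[\xi_i,\eta_i]=i/2$. Including the field that fixes $\zeta$, the
quadratic Hamiltonian is
\[
4J\sum_k\Big\{[1+(1-2\zeta^2)\gamma]\,|\xi_k|^2
+(1-\gamma)\,|\eta_k|^2\Big\}.
\]
The fluctuating part of $\sigma$ is $-2\sqrt{1-\zeta^2}\,\xi$. For
$0<|\zeta|<1$ this gives $S=(1-\zeta^2)s_\zeta$, where
\[
s_\zeta=\sqrt{\frac{1-\gamma}{1+(1-2\zeta^2)\gamma}}
\equiv\sum_{m\ge0}a_m(\zeta)\,\gamma^m .
\]
Consequently
\begin{equation}
M(\zeta)=\kappa\,(1-\zeta^2)\sum_{m\ge1}a_m(\zeta)\,u_m .
\label{Mzeta}
\end{equation}

At $\zeta=0$ the singlet averages over all directions of the N\'eel
vector. Then $S=\frac23s_0$ away from $Q$, and Eq.~(\ref{Mk}) gives
$M=-0.501+\frac23\kappa I$. The small-$k$ region yields
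$I_n\simeq(n+\frac12)^{-3/2}/(4\sqrt\pi)$, which already reproduces
$I_1$ and $I_2$ to 1\%. Using it for $n\ge3$ gives $I\simeq0.519$, so
\begin{equation}
M\simeq-0.33,\quad r_s\ec^\parallel\simeq-0.16,\quad
F^{\rm LD}_{\ud}\simeq0.65 .
\label{value}
\end{equation}
As a check, $\overline{s_0}=\sum_nc_n^4=1.119$ leaves a weight $0.254$
for the Bragg peak. The known sublattice magnetization\cite{betts}
$m=0.441$ gives $4m^2/3=0.259$.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\zeta^2$ & 0 & $0^+$ & 1/4 & 1/2 & 3/4\\
\hline
$M$ & $-0.33$ & $-0.30$ & $-0.18$ & $-0.10$ & $-0.04$\\
$F_{\ud}$ & 0.65 & 0.68 & 0.60 & 0.45 & 0.26\\
$F_{\ud}$ (GP) & 1.02 & 1.02 & 0.82 & 0.58 & 0.32\\
$F_{\dd}$ & 0.18 & 0.16 & 0.02 & 0.00 & 0.00\\
$F_{\dd}$ (GP) & $-0.01$ & $-0.01$ & $-0.08$ & $-0.07$ & $-0.03$\\
\end{tabular}
\end{ruledtabular}
\caption{Low-density spin resolution of the antiferromagnetic crystal
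in spin-wave theory, for $\zeta\ge0$, compared with pair counting. The
series are summed through $u_5$, with the remainder estimated from the
large-$m$ behavior of $a_m$ and from $u_m\simeq\sqrt{2/\pi m}$.}
\label{tab}
\end{table}

Table~\ref{tab} lists the results. The spin-wave $S(k)$ misses its sum
rule by 12\% at $\zeta=0^+$, which indicates the likely error in $M$.
The small step at $\zeta=0$ arises because any polarization turns the
N\'eel vector into the $xy$ plane.

The positive minority-spin correlation energy of GP ($F_{\dd}<0$) is
almost entirely canceled. It survives near full polarization. There the
small-$k$ region gives $M\simeq-(4\kappa/\pi)(1-\zeta^2)^{3/2}$, which
vanishes faster than the exchange term $(1-\zeta)^{4/3}$.

The limit $F_{\ud}\simeq0.65$ lies below the value of about 0.73 found
at $r_s=10$.\cite{GSB} The opposite-spin fraction of the unpolarized
gas should thus pass through a maximum instead of rising toward one.
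The GP interpolation is tied to data for $r_s\le10$, and its use there
at $\zeta=0$ is unaffected. Its large-$r_s$ end should be replaced by
Eq.~(\ref{FLD}).

{\it Kinetic energy of correlation} --
GP estimate the spin-resolved kinetic energy from the combination
$\ec^\u=\ec^{\uu}+\frac12\ec^{\ud}$. The constant $M$ cancels from this
combination in Eq.~(\ref{limit}). Their low-density input for that
estimate therefore holds for any uniformly magnetized spin state of the
crystal.

{\it Conclusions} --
The low-density spin resolution contains a spin Madelung constant that
the total energy does not reveal. For every $t>0$ we have proved, with
no structural assumption, that pair counting fails and that the
same-spin correlation energy of the unpolarized gas is negative. At
$t=0$ the same sign follows for the antiferromagnetic bcc crystal,
under a susceptibility bound five times weaker than the spin-wave
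value, or nearly so. Spin-wave theory puts the same-spin share at about
one third. An unconditional result at $t=0$ would require the magnetic
order of the crystal as $r_s\to\infty$, which has not been established.
If three-electron exchange eventually dominated, as it does in two
dimensions,\cite{BCC} the resulting ferromagnet would restore $M=0$.

\end{document}
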